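\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}.}

\title{On the Uniqueness of Viscosity Solutions for Time-Dependent Tonelli Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We construct a smooth, strictly convex, superlinear, time-periodic Hamiltonian on the circle whose Hamilton-Jacobi equation has a continuum of continuous viscosity solutions for every continuous initial datum. Its critical values fill an interval. We then determine how fast a Hamiltonian may vary in time before this can happen. For convex Hamiltonians that satisfy the Ambrosetti-Rabinowitz condition with exponent $m\in(1,2]$, the bound $|H_t|\lesssim H^2\omega(H)$ guarantees uniqueness if and only if $\int^\infty E^{-1}\omega(E)^{-1/m}dE=\infty$. The same criterion is sharp for the comparison principle, the uniqueness of the critical value, and the absence of the Lavrentiev phenomenon.
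\end{abstract}

\section{Introduction}
The Hamilton-Jacobi equation $u_t+H(t,x,Du)=0$ connects variational problems with partial differential equations. Much of its usefulness rests on uniqueness, which allows us to identify a viscosity solution with the value function. The standard setting is that of Tonelli Hamiltonians, which are smooth, and strictly convex and superlinear in the momentum. If such a Hamiltonian does not depend on time, nothing more is needed: see Dal Maso and Frankowska (2000) and Fathi (2024). On the torus there is then also exactly one critical value, which is the basis of weak KAM theory and of the homogenization theorem of Lions et al.\ (1987).

If the Hamiltonian depends on time, however, all uniqueness theorems known to us make a further assumption. In dynamics, one assumes that the Hamiltonian flow is complete, as in Mather (1991) and Contreras et al.\ (2013). In the theory of viscosity solutions, one assumes a linear bound such as $|H_x|\le C(1+|p|)$ or $|H_t|\le C(1+|H|)$, as in Barles (1994, 2007). Galbraith (2000) allows a weaker joint Lipschitz-type condition in $(t,x)$. This leaves two questions. Are continuous viscosity solutions unique for every time-dependent Tonelli Hamiltonian? If not, how much time dependence can be allowed?

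To our knowledge, the known counterexamples do not answer even the first question. The Hamiltonian of Crandall and Lions (1983) is linear in the momentum and is not locally Lipschitz. Misztela (2018), who asks which extra conditions uniqueness requires, gives a locally Lipschitz convex Hamiltonian of linear growth with two solutions, but the datum and both solutions are discontinuous. Tran and Yu (2026) find a smooth $H$ and a continuous function that solves $H(Du)=c$ for an interval of constants $c$, but their $H$ is bounded, and thus neither convex nor coercive.

This paper answers the first question in the negative. We construct a $C^\infty$ time-periodic Tonelli Hamiltonian on the circle for which every continuous initial datum has a continuum of continuous solutions. Its critical values form an interval of positive length, so that no effective Hamiltonian governs all solutions. The Hamiltonian can be chosen uniformly convex, and of quadratic growth up to a logarithmic factor (Proposition 1).

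Next, we answer the second question for Hamiltonians that satisfy the Ambrosetti-Rabinowitz condition with an exponent $m\in(1,2]$. We prove the comparison principle under the bound $|H_t|\lesssim H^2\omega(H)$ whenever $\int^\infty E^{-1}\omega(E)^{-1/m}dE$ diverges, with no bound on $H_x$ (Theorem 1). Our counterexample exists whenever this integral converges, and hence the criterion is exact (Theorem 2). For instance, if $m=2$, then the classical linear bound can be relaxed to $H^2\log^2H$, but not to $H^2\log^{2+\varepsilon}H$.

Both results are tied to the Lavrentiev phenomenon, in which Lipschitz curves cannot approach the infimum over absolutely continuous curves. Mani\`a (1934) and Ball and Mizel (1985) gave polynomial examples, and Davie (1988) gave smooth Lagrangians whose minimizers are singular on any prescribed closed null set. From these works we take the idea of making fast motion cheap only near one singular curve; see also Section 5 of Cannarsa and Cardaliaguet (2010). As in Misztela (2018), we keep the Hamiltonian regular by modifying it only above a threshold that tends to infinity at the singular set. The new points are that both value functions remain continuous, and that the time derivative meets the exact threshold.

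In the positive direction, we reparametrize time, as do Alberti and Serra Cassano (1994) for autonomous problems and Mariconda (2022) under a linear bound on the time variation of the Lagrangian. For scalar problems, the Lavrentiev phenomenon was also excluded by Gratwick et al.\ (2017) when no extremal blows up, and by Borowski et al.\ (2024) under a balance condition that has the scaling of a quadratic bound. We pass beyond the quadratic scaling, in every dimension, by averaging over a family of reparametrizations.

Section 2 constructs the example, and Section 3 explains why the usual arguments fail for it. Section 4 states the criterion, and Section 5 concludes. Appendix A contains the definitions and two general lemmas, and Appendix B contains the proofs of the theorems.

\section{Example}
Let $\T^n=\R^n/\Z^n$. For a continuous function $g$ on $\T^n$, we study
\begin{equation}\label{HJ}
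u_t+H(t,x,Du)=0\ \mbox{ in }(0,\infty)\times\T^n,\qquad u(0,\cdot)=g.
\end{equation}
By a {\bf solution} we mean a viscosity solution that is continuous on $[0,\infty)\times\T^n$.\footnote{See subsection A.1. We identify functions on $\T^n$ with periodic functions, and curves with their lifts to $\R^n$. The letter $C$ denotes constants that may change from line to line.} If $H$ is $1$-periodic in $t$, we call $c$ a {\bf critical value} if (\ref{HJ}) has, for some $g$, a solution with $u(t+1,x)=u(t,x)-c$. This means that $u+ct$ is a periodic solution of the cell problem with constant $c$.

The Lagrangian and the action of a curve $\gamma:[s,t]\to\T^n$ are
\[L(t,x,v)=\sup_p\{p\cdot v-H(t,x,p)\},\qquad J(\gamma)=\int_s^tL(r,\gamma,\dot\gamma)dr.\]
For $s<t$, let $h(s,x,t,y)$ be the infimum of $J$ over absolutely continuous curves with $\gamma(s)=x$ and $\gamma(t)=y$, and let $\bar h(s,x,t,y)$ be the infimum over Lipschitz curves with these endpoints. There are thus two value functions,
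\[V(t,x)=\inf_y\{g(y)+h(0,y,t,x)\},\qquad W(t,x)=\inf_y\{g(y)+\bar h(0,y,t,x)\},\]
both of which we set equal to $g$ at $t=0$.

Throughout the paper, $1<m\le2$ and $q=m/(m-1)\ge2$, the function $\omega:[1,\infty)\to[1,\infty)$ is continuous and nondecreasing, and
\[I(m,\omega)=\int_1^\infty\frac{dE}{E\,\omega(E)^{1/m}}.\]
We also put $H_0(p)=(1+p^2)^{m/2}-1$ for $p\in\R$, and write $L_0$ for its Legendre transform. With $c_q=(m-1)m^{-q}$, direct computation gives
\begin{equation}\label{H0}
\begin{gathered}
H_0''>0,\qquad pH_0'(p)\ge mH_0(p),\qquad |p|^m-1\le H_0(p)\le|p|^m,\\
c_q|v|^q\le L_0(v)\le c_q|v|^q+1,\qquad L_0(0)=L_0'(0)=0.
\end{gathered}
\end{equation}

\head{Proposition 1} Let $n=1$ and $I(m,\omega)<\infty$. Then there are $P>0$ and a $C^\infty$ Hamiltonian $H$, $1$-periodic in $t$ and $x$, such that
\begin{equation}\label{PROP}
\begin{gathered}
H_{pp}\ge H_0''(p+P),\qquad (p+P)H_p\ge mH,\qquad |H_t|\le CH^2\omega(1+H),\\
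H_0(p+P)\le H\le CH_0(p+P)\,\omega\big(1+H_0(p+P)\big)^{1/q},
\end{gathered}
\end{equation}
and such that the following statements are true.
\begin{enumerate}[1)]
\item The functions $h$ and $\bar h$ are continuous.
\item For every continuous $g$, the functions $\min\{W,V+\mu\}$, $0\le\mu\le\infty$, are pairwise distinct solutions to (\ref{HJ}).
\item The critical values form a compact interval that contains $[P/2,3P/4]$.
\end{enumerate}

For example, take $m=2$ and $\omega(E)=(1+\log E)^{2+2\varepsilon}$. Then $H_{pp}\ge2$ and $(p+P)^2\le H\le C(1+p^2)\log^{1+\varepsilon}(2+|p|)$.

\head{Proof} We proceed in six steps.

\head{Step 1: a Cantor set} For $0<\theta\le1$ and $r>0$, define $\kappa_\theta(r)>0$ by
\begin{equation}\label{KAPPA}
\kappa_\theta(r)\,\omega(1+\kappa_\theta(r))=\theta/r.
\end{equation}
This function is continuous and decreasing in $r$, tends to $\infty$ as $r\to0$, and satisfies $\kappa_\theta(r)\le\min\{\kappa_1(r),\theta/r\}$. Put
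\[\Phi(r)=\kappa_1(r)^{1/m}r^{-1/q}=r^{-1}\omega(1+\kappa_1(r))^{-1/m}.\]
The substitution $-\log r=\log\kappa+\log\omega(1+\kappa)$ gives
\[\int_0^1\Phi(r)dr=\int_{\kappa_1(1)}^\infty\omega(1+\kappa)^{-1/m}\Big(\frac{d\kappa}{\kappa}+d\log\omega(1+\kappa)\Big)\le C+I(m,\omega)+m.\]
Hence we can choose positive integers $n_1<n_2<\cdots$ with $\int_0^{8^{-n_i}}\Phi\le4^{-i}$. Define
\[K_0=\Big\{\sum_i\epsilon_i8^{-n_i}\,\Big|\,\epsilon_i\in\{0,1\}\Big\},\qquad K=K_0+\Z,\qquad\delta(y)=\mathrm{dist}(y,K).\]
The set $K_0\subset[0,1/7]$ is compact and null. Its bounded gaps consist, for each $i$, of $2^{i-1}$ intervals of length less than $8^{-n_i}$. Therefore,
\begin{equation}\label{INT}
\int_0^1\Phi(\delta(y))dy\le2\int_0^1\Phi(r)dr+\sum_i2^i4^{-i}<\infty.
\end{equation}
All digits of a point of $K_0$ in base $8$ are $0$ or $1$. Thus, if $U$ is an interval and $0<r\le|U|\le1$, then $\{y\in U\,|\,\delta(y)<r\}$ is covered by $C(|U|/r)^{1/3}$ intervals of length $r$. Summing over dyadic values of $r/|U|$ and using $1/q<2/3$, we obtain
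\begin{equation}\label{POR}
\int_U\delta(y)^{-1/q}dy\le C|U|^{1/m}\qquad\mbox{if }|U|\le1.
\end{equation}

\head{Step 2: a singular curve} Let $\nu$ be the probability measure on $K_0$ under which the $\epsilon_i$ are independent and fair. Let $a$ be the least concave majorant of $r\mapsto\sup_y\nu([y,y+r])$ on $[0,\infty)$. Then $a\le1$, $a$ is nondecreasing, and $a(r)/r$ is nonincreasing. Because $\nu$ has no atoms and is singular,
\begin{equation}\label{MOD}
a(r)\to0\quad\mbox{and}\quad a(r)/r\to\infty\qquad\mbox{as }r\to0.
\end{equation}
By (\ref{POR}), there are a constant $b>0$ and a smooth $1$-periodic function $w$ on $\R\setminus K$ such that
\[b\big(a(\delta)/\delta\big)^{1/q}\le w\le2b\big(a(\delta)/\delta\big)^{1/q},\qquad\int_0^1w=1.\]
Put $X(y)=\int_0^yw$. This is an increasing homeomorphism of $\R$ with $X(y+1)=X(y)+1$, and its inverse $Y$ is smooth outside $X(K)$. If $y_0\in K$ and $r=|y-y_0|$, then $\delta\le r$ between $y_0$ and $y$. Hence, using (\ref{POR}) for the second inequality,
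\begin{align}
|X(y)-X(y_0)|&\ge b\,r^{1/m}a(r)^{1/q},\label{X1}\\
|X(y)-X(y_0)|&\le Cr^{1/m}a(r)^{1/q}\qquad\mbox{if }r\le1.\label{X2}
\end{align}
None of $K$, $a$, $b$, $X$ depends on $\theta$.

\head{Step 3: the Hamiltonian} Choose smooth $1$-periodic functions $\kappa,\rho$ on $\R\setminus K$ with
\[\kappa_\theta(\delta)\le\kappa\le2\kappa_\theta(\delta),\qquad\delta/8\le\rho\le\delta/4,\]
and put $\alpha=\kappa^{1/q}/(\kappa^{1/q}+w)\in(0,1)$. Let $\chi:\R\to[0,1]$ be smooth and supported in $(-1,1)$, with $\chi(0)=1$. Writing $y=Y(x)$, define
\[\lambda(t,x)=\frac1{\kappa(y)}\sum_{j\in\Z}\chi\Big(\frac{t-y-16j}{\rho(y)}\Big)\]
if $y\notin K$, and $\lambda(t,x)=0$ if $y\in K$. This function is continuous, because $0\le\lambda\le1/\kappa(y)$ and $\kappa\to\infty$ at $K$. It vanishes outside the tube
\[\mathcal T=\{(t,X(y))\,|\,\mathrm{dist}(t-y,16\Z)<\delta(y)/4\}.\]

Let $\psi$ be a smooth concave increasing function with $\psi(z)=z$ for $z\le1$ and $\psi'(z)=z^{-2}$ for $z\ge2$. Then $\psi\le3$, and $z^2\psi'(z)\ge1/4$ for $z\ge1$. Hence,
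\begin{equation}\label{PSI}
0\le\psi(z)-z\psi'(z)\le12z^2\psi'(z).
\end{equation}
With $\lambda=\lambda(t,x)$ and $\alpha=\alpha(Y(x))$, define
\[G(t,x,E)=\begin{cases}E&\mbox{if }\lambda E<1,\\ \alpha E+(1-\alpha)\psi(\lambda E)/\lambda&\mbox{if }\lambda>0.\end{cases}\]
The two cases describe open sets that cover $\R^3$, and the formulas agree on their intersection. Thus $G$ is smooth. It is concave and unbounded above in $E$, with $0<G_E\le1$ and $G(t,x,0)=0$. Its inverse $\Psi(t,x,\cdot)$ is therefore smooth in all variables, and convex, with $\Psi'\ge1$ and $\Psi(t,x,0)=0$. We set
\[\hat H(t,x,p)=\Psi(t,x,H_0(p)).\]
By (\ref{H0}),
\[\hat H\ge H_0,\qquad\hat H_{pp}\ge H_0'',\qquad p\hat H_p\ge m\Psi'H_0\ge m\hat H.\]

At points where $\lambda\hat H\le1$, we have $\hat H=H_0$ and $\hat H_t=0$. Consider a point where $z=\lambda\hat H>1$. There, $\hat H\ge H_0>G(t,x,1/\lambda)=1/\lambda\ge\kappa_\theta(\delta)$. Differentiating $G(t,x,\hat H)=H_0(p)$ and using (\ref{PSI}) and (\ref{KAPPA}), we obtain
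\[|\hat H_t|=\frac{|G_t|}{G_E}\le|\lambda_t|\frac{\psi(z)-z\psi'(z)}{\lambda^2\psi'(z)}\le12|\lambda_t|\hat H^2\le\frac{C\hat H^2}{\delta\,\kappa_\theta(\delta)}\le\frac C\theta\hat H^2\omega(1+\hat H).\]
Moreover, $\hat H\le H_0/\alpha$, and
\[1/\alpha=1+w\kappa^{-1/q}\le1+2b\big(\delta\,\kappa_\theta(\delta)\big)^{-1/q}\le1+2b\big(\omega(1+H_0)/\theta\big)^{1/q}.\]

The function $\hat H$ is invariant under translation of $(t,x)$ by $(1,1)$ and by $(16,0)$. Consequently, for any fixed $\theta$ and $P$,
\begin{equation}\label{DEFH}
H(t,x,p)=\hat H(16t,16x,p+P)
\end{equation}
is $1$-periodic in $t$ and $x$ and satisfies (\ref{PROP}). Let $\hat L$ and $\hat J$ be the Lagrangian and the action of $\hat H$. Then $L(t,x,v)=\hat L(16t,16x,v)-Pv$, and
\begin{equation}\label{LHAT}
0\le\hat L\le L_0,\qquad\hat L(t,x,v)=L_0(v)\ge c_q|v|^q\quad\mbox{if }(t,x)\notin\mathcal T.
\end{equation}

\head{Step 4: the singular curve is cheap} We claim that
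\begin{equation}\label{CHEAP}
\hat J(X|_{[0,1]})\to0\qquad\mbox{as }\theta\to0.
\end{equation}
Let $\Gamma$ be the inverse of $H_0$ on $[0,\infty)$. It is concave with $\Gamma(0)=0$, and hence subadditive. Fix $t\notin K$, so that $\lambda(t,X(t))=1/\kappa(t)$. If $E=\hat H(t,X(t),p)$, then $H_0(p)\le3\kappa+\alpha E$, and thus
\[pw-E\le w\Gamma(3\kappa)+\alpha^{-1}\big(\alpha w\,\Gamma(\alpha E)-\alpha E\big)\le w\Gamma(3\kappa)+\alpha^{-1}L_0(\alpha w).\]
Because $\alpha w\le\kappa^{1/q}$ and $L_0(v)/v$ increases for $v>0$,
\[\hat L(t,X(t),w(t))\le w\big[\Gamma(3\kappa)+\kappa^{-1/q}L_0(\kappa^{1/q})\big].\]
By (\ref{H0}), the bracket tends to $0$ with $\kappa$ and is at most $C(1+\kappa^{1/m})$. The right-hand side therefore tends to $0$ with $\theta$, and is bounded by $C(w+\Phi(\delta))$ with $C$ independent of $\theta$. Now (\ref{CHEAP}) follows from (\ref{INT}) and dominated convergence.

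\head{Step 5: Lipschitz curves are expensive} Put $c_0=c_qb^q6^{-q}$. We claim that every Lipschitz curve $\gamma:[t_1,t_2]\to\R$ with $\gamma(t_1)=-1$, $\gamma(t_2)=2$ and $t_2-t_1\le6$ satisfies
\begin{equation}\label{CROSS}
\hat J(\gamma)\ge c_0.
\end{equation}

Let $y(t)=Y(\gamma(t))$, which also runs from $-1$ to $2$. Given $y_0\in K_0$, choose $t_0$ with $y(t_0)=y_0$, and $j\in\Z$ such that $s_0=t_0-y_0-16j\in[-8,8]$. Let $\sigma=1$ if $s_0\ge0$, and $\sigma=-1$ otherwise. Because $\gamma$ is Lipschitz, (\ref{MOD}) and (\ref{X1}) imply $|y(t)-y_0|=o(|t-t_0|)$ as $t\to t_0$. At $t=t_1$ and $t=t_2$, in contrast, $|y(t)-y_0|\ge1\ge|t-t_0|/6$. Hence there is a smallest $\eta\in(0,6]$ such that
\[|y(t_0+\sigma\eta)-y_0|=\eta/6.\]
If $t=t_0+\sigma r$ with $0<r<\eta$, then $\delta(y(t))\le|y(t)-y_0|<r/6$, and
\[\sigma(t-y(t)-16j)=|s_0|+r-\sigma(y(t)-y_0)\in(5r/6,15).\]
Thus $\mathrm{dist}(t-y(t),16\Z)\ge r/6$, and so $(t,\gamma(t))\notin\mathcal T$. By (\ref{LHAT}), Jensen's inequality and (\ref{X1}), the action of $\gamma$ between $t_0$ and $t_0+\sigma\eta$ is at least
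\[c_q\eta^{1-q}b^q(\eta/6)^{q-1}a(\eta/6)\ge c_0a(\eta).\]
In the interior of this time interval, $y(t)$ lies in $U(y_0)=(y_0-\eta/6,y_0+\eta/6)$.

Finitely many of the intervals $U(y_0)$ cover $K_0$. By Vitali's covering lemma, there are disjoint ones $U_1,\dots,U_k$ among them whose concentric triples cover $K_0$. The triple of $U_i$ has length $\eta_i$. The corresponding time intervals have disjoint interiors, because the $U_i$ are disjoint. As $\hat L\ge0$, we conclude that $\hat J(\gamma)\ge c_0\sum_ia(\eta_i)\ge c_0\nu(K_0)$, which is (\ref{CROSS}).

By translation invariance, (\ref{CROSS}) applies to rightward crossings of every interval $[3i-1,3i+2]$, $i\in\Z$. A Lipschitz curve $\gamma:[0,t]\to\R$ makes at least $(\gamma(t)-\gamma(0))/3-2$ such crossings during nonoverlapping time intervals, and at most $t/6$ of them last longer than $6$. With $P=c_0/3$, it follows that
\[\hat J(\gamma)-P(\gamma(t)-\gamma(0))\ge-6P-Pt/2.\]
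The constant $P$ does not depend on $\theta$. By (\ref{CHEAP}), we can fix $\theta$ so that $\hat J(X|_{[0,1]})\le P/4$. We define $H$ by (\ref{DEFH}) with these $P$ and $\theta$. Rescaling the last display, and testing $V$ with the curve $X(16t)/16$, we obtain
\begin{equation}\label{GAP}
W(j,0)\ge\min g-P-Pj/2,\qquad V(j,0)\le g(0)-3Pj/4
\end{equation}
for all positive integers $j$.

\head{Step 6: continuity} We first show that every curve $\gamma$ of finite action satisfies
\begin{equation}\label{LITTLE}
|\gamma(t)-\gamma(t_0)|=o(|t-t_0|^{1/m})\qquad\mbox{as }t\to t_0
\end{equation}
at every point $t_0$ of its domain. It suffices to treat $\hat L$. Let $y(t)=Y(\gamma(t))$ and $y_0=y(t_0)$. If $y_0\notin K$, then $\alpha$ is bounded away from $0$ near $y_0$. If $y_0\in K$ and $t_0-y_0\notin16\Z$, then a neighborhood of $(t_0,\gamma(t_0))$ misses $\mathcal T$. In both cases $\hat L\ge|v|^q/C$ near $(t_0,\gamma(t_0))$, and (\ref{LITTLE}) follows from H\"older's inequality.

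In the remaining case, we may assume that $t_0=y_0\in K$. If $s$ is near $t_0$ and $(s,\gamma(s))\in\mathcal T$, then $|s-y(s)|<|y(s)-y_0|/4$, and hence
\begin{equation}\label{CONE}
|y(s)-y_0|\le2|s-t_0|.
\end{equation}
Given $t$ near $t_0$, let $s$ be the point nearest to $t$ among those points of the closed interval between $t_0$ and $t$ that satisfy (\ref{CONE}). The curve avoids $\mathcal T$ between $s$ and $t$. By (\ref{X2}), (\ref{LHAT}) and H\"older's inequality,
\[|\gamma(t)-\gamma(t_0)|\le C|t-t_0|^{1/m}\Big(a(2|t-t_0|)^{1/q}+\Big|\int_{t_0}^t\hat L(r,\gamma,\dot\gamma)dr\Big|^{1/q}\Big).\]
In view of (\ref{MOD}), this proves (\ref{LITTLE}).

Now let $k$ be either $h$ or $\bar h$, and let $\xi_j$ and $\xi_j'$ both converge to $(s,x,t,y)$, where $s<t$. It suffices to prove that $\limsup_j(k(\xi_j')-k(\xi_j))\le0$. We pass to a subsequence that attains this upper limit. Choose curves $\gamma_j$ that are admissible for $k(\xi_j)$ and satisfy $J(\gamma_j)\le k(\xi_j)+1/j$. Their actions are bounded. After extending them by constants, we may assume that they converge uniformly to a curve $\gamma$ of finite action, by Fact 1 in the appendix.

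Fix a small $\eta>0$. Keep $\gamma_j$ on $[s+\eta,t-\eta]$, and join it by line segments to the endpoints prescribed by $\xi_j'$, lifted near $\gamma(s)$ and $\gamma(t)$. The new curve is admissible for $k(\xi_j')$. Because $-C\le L\le C(1+|v|^q)$,
\[\limsup_j\big(k(\xi_j')-k(\xi_j)\big)\le C\eta+C\frac{|\gamma(s+\eta)-\gamma(s)|^q+|\gamma(t)-\gamma(t-\eta)|^q}{\eta^{q-1}}.\]
Since $q/m=q-1$, (\ref{LITTLE}) shows that the right-hand side tends to $0$ with $\eta$. This proves 1).

Lemma 2 in the appendix now applies. It shows that the functions in 2) are solutions. They are distinct, because $W-V$ is unbounded by (\ref{GAP}). The same lemma and (\ref{GAP}) give 3). $\blacksquare$

\section{Discussion}
There are two standard ways to prove uniqueness for (\ref{HJ}), and it is instructive to see where each of them breaks down.

The first is the verification argument. Every solution $u$ satisfies $u\ge V$ (Lemma 1). For the reverse inequality, one takes an optimal curve $\gamma$ and argues that
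\[t\mapsto u(t,\gamma(t))-\int_0^tL(r,\gamma,\dot\gamma)dr\]
is nonincreasing. This is true on every interval on which $\gamma$ is Lipschitz. If $\gamma$ is locally Lipschitz outside a countable closed set, then continuity makes the function nonincreasing everywhere. Thus a Lavrentiev phenomenon caused by isolated singularities cannot produce two continuous solutions. On a Cantor set, however, a continuous function has room to increase.

This explains the two roles of the modulus $a$. By (\ref{X1}), a Lipschitz curve that leaves the tube at a point of $K$ and catches up after time $\eta$ pays at least a multiple of $a(\eta)$. Since $a$ dominates $\nu$, these payments add up to a fixed amount. By (\ref{X2}), no single point of $K$ carries a positive part of that amount, and so the value functions have no jumps.

The second way is to double the variables, with the penalty $(t-s)^2/\varepsilon$ in time. At the maximum point, the energy $E=2|t-s|/\varepsilon$ satisfies $E|t-s|\to0$, and one has to show that $|H_t||t-s|\to0$. This is why a linear bound on $H_t$ is usually assumed. Our example is far from satisfying such a bound. The next section shows that uniqueness in fact survives all the way up to the bound (\ref{PROP}).

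The example also affects homogenization. Take $g=0$. Then $\varepsilon V(t/\varepsilon,x/\varepsilon)$ and $\varepsilon W(t/\varepsilon,x/\varepsilon)$ both solve
\[u_t+H(t/\varepsilon,x/\varepsilon,u_x)=0,\qquad u(0,\cdot)=0.\]
By Lemma 2, they converge as $\varepsilon\to0$ to $-c_+t$ and $-c_-t$, where $c_-<c_+$ are the extreme critical values. Hence the equation and the initial datum do not determine the homogenized limit.

\section{Equivalence Result for the Uniqueness of Solutions}
We now allow any dimension $n$, and consider the following conditions on $H:\R\times\T^n\times\R^n\to\R$.

\head{Assumption T} $H$ is continuously differentiable, it is convex in $p$, and $H(t,x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $(t,x)$.

\head{Assumption A} There are $p_0\in\R^n$ and $C$ such that $(p-p_0)\cdot H_p\ge mH-C$.

\head{Assumption B} There is $C$ such that $|H_t|\le C(1+|H|)^2\omega(1+|H|)$.

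\vspace{12pt}
Assumption A is the Ambrosetti-Rabinowitz condition. It puts no upper bound on the growth of $H$. Since $H$ is bounded below, this condition with an exponent larger than $2$ implies it with $m=2$. We assume neither strict convexity, nor any bound on $H_x$, nor completeness of the flow.

\head{Theorem 1} Let $H$ satisfy Assumptions T, A, and B, and let $I(m,\omega)=\infty$. Then the following statements are true.
\begin{enumerate}[1)]
\item There is no Lavrentiev phenomenon: $h=\bar h$. Moreover, this function is continuous.
\item The comparison principle holds: if $g$ is continuous, and a subsolution $\underline u$ and a supersolution $\overline u$ satisfy $\underline u(0,\cdot)\le g\le\overline u(0,\cdot)$, then $\underline u\le\overline u$.
\item For every continuous $g$, the value function $V$ is the unique solution to (\ref{HJ}).
\item If $H$ is $1$-periodic in $t$, then it has exactly one critical value.
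\end{enumerate}

The difficulty is the following. To make a curve Lipschitz, we slow it down, and this displaces it in time. If the displacement is $s$, then energies of order $1/s$ come into play. Balance conditions such as that of Borowski et al.\ (2024) require the Lagrangians at the two times to be comparable up to this level. Assumption B gives comparability only up to the level $E$ at which $E\omega(E)\approx1/s$, which is much lower if $\omega$ is unbounded. We bound the resulting error by the increment of a bounded monotone function between $E/4$ and $2E$. These increments telescope, and so the error is small on average over $E$.

Together with Proposition 1, this yields our criterion.

\head{Theorem 2} Fix $n\ge1$, $m\in(1,2]$ and $\omega$. Let $\mathcal H$ be the class of $C^\infty$ Hamiltonians that are $1$-periodic in $t$, have positive definite $H_{pp}$, and satisfy Assumptions T, A, and B. Then the following statements are equivalent.
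\begin{enumerate}[(i)]
\item $I(m,\omega)=\infty$.
\item The comparison principle holds for every $H\in\mathcal H$.
\item For every $H\in\mathcal H$, problem (\ref{HJ}) with $g=0$ has at most one solution.
\item Every $H\in\mathcal H$ has exactly one critical value.
\item Every $H\in\mathcal H$ satisfies $h=\bar h$.
\end{enumerate}

For $\omega(E)=(1+\log E)^k$, condition (i) says that $k\le m$. For $m=2$, it takes the Keller-Osserman form $\int^\infty B(E)^{-1/2}dE=\infty$, where $B(E)=E^2\omega(E)$ is the bound on $H_t$.

\section{Conclusion}
For time-dependent Hamiltonians, the Tonelli conditions imply neither the uniqueness of continuous viscosity solutions nor the uniqueness of the critical value. Both can fail on the circle, for a smooth uniformly convex Hamiltonian of almost quadratic growth. On the other hand, under the Ambrosetti-Rabinowitz condition, the customary linear bound on $H_t$ is much stronger than necessary, and we found the exact replacement for each exponent $m\in(1,2]$.

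Two cases lie outside our criterion. For exponents larger than $2$, Theorem 1 applies with $m=2$, but we have not proved that it remains sharp in these smaller classes. For Tonelli Hamiltonians that satisfy Assumption A with no exponent $m>1$, we give no positive result.

\appendix
\section{Preliminary}
In this section, only Assumption T is used. It implies that $L$ is continuous, convex in $v$, and superlinear in $v$ uniformly on bounded time intervals, and that $H$ is the Legendre transform of $L$.

\subsection{Viscosity Solutions and Three Known Facts}
An upper semicontinuous function $u:[0,\infty)\times\T^n\to\R$ is a {\bf subsolution} if $\varphi_t+H(t,x,D\varphi)\le0$ at every local maximum point of $u-\varphi$ with $t>0$, for every $C^1$ function $\varphi$. A lower semicontinuous function is a {\bf supersolution} if the reverse inequality holds at local minimum points. A {\bf viscosity solution} is both. The same definitions apply on finite time intervals. We use the following facts.

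\head{Fact 1} Let a Lagrangian on $[t_1,t_2]\times\T^n\times\R^n$ be continuous, and convex and uniformly superlinear in $v$. Then every sequence of absolutely continuous curves with bounded initial points and bounded actions has a subsequence that converges uniformly and weakly in $W^{1,1}$. The action is lower semicontinuous under this convergence. This is Tonelli's theorem; see Chs.~2--3 of Buttazzo et al.\ (1998).

\head{Fact 2} Let $H$ be continuous. If a subsolution is Lipschitz on $[0,T]\times\T^n$ and lies below a supersolution at $t=0$, then it does so for all $t<T$. See Barles (1994).\footnote{When the variables are doubled, the momenta are bounded by the Lipschitz constant. Hence only the uniform continuity of $H$ on compact sets is needed.}

\head{Fact 3} Let $k$ be continuous on $\T^n\times\T^n$, and put $Sg(y)=\min_x\{g(x)+k(x,y)\}$. Then $Sg=g-c$ for some continuous $g$ and some $c\in\R$. The number $c$ is unique, and is $1$-Lipschitz in $k$ for the uniform norm.\footnote{This is the additive eigenvalue problem of Chou and Duffin (1987). Existence follows from Schauder's theorem for the map $g\mapsto Sg-Sg(0)$, whose range is bounded and equicontinuous. The remaining claims follow from $-c=\lim_jS^j0/j$.}

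\vspace{12pt}
We also use the usual link between dynamic programming and viscosity solutions. Let $u$ be continuous, and consider the inequalities
\begin{align}
u(t,x)&\le\inf\{u(s,\gamma(s))+J(\gamma)\,|\,\gamma\mbox{ is Lipschitz}\},\label{D1}\\
u(t,x)&\ge\inf\{u(s,\gamma(s))+J(\gamma)\,|\,\gamma\mbox{ is absolutely continuous}\},\label{D2}
\end{align}
where $\gamma:[s,t]\to\T^n$ and $\gamma(t)=x$. We require them at each $(t,x)$ with $t>0$, but only for $s<t$ close to $t$.

Inequality (\ref{D1}) implies that $u$ is a subsolution. Indeed, at a local maximum of $u-\varphi$, line segments with velocity $v$ give $\varphi_t+D\varphi\cdot v\le L(t,x,v)$, and we take the supremum over $v$.

Inequality (\ref{D2}) implies that $u$ is a supersolution. Indeed, let $u-\varphi$ have a local minimum at $(t,x)$, and choose $\gamma_s$ that attains the infimum in (\ref{D2}) up to $(t-s)^2$. These curves have bounded actions, so that their lengths tend to $0$ as $s\uparrow t$, by superlinearity. Hence, for $s$ close to $t$,
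\[-(t-s)^2\le\varphi(t,x)-\varphi(s,\gamma_s(s))-J(\gamma_s)\le\int_s^t\big(\varphi_t+H(r,\gamma_s,D\varphi)\big)dr.\]
It remains to divide by $t-s$ and let $s\uparrow t$.

\subsection{The Two Value Functions}
The next lemma is a time-dependent form of the bounds in Dal Maso and Frankowska (2000) and Fathi (2024).

\head{Lemma 1} Every subsolution with $\underline u(0,\cdot)\le g$ satisfies $\underline u\le W$. Every supersolution with $\overline u(0,\cdot)\ge g$ satisfies $\overline u\ge V$.

\head{Proof of Lemma 1} For the first claim, it suffices to show that $\underline u(t,\gamma(t))\le g(\gamma(0))+J(\gamma)$ for every $C^1$ curve $\gamma$ on $[0,t]$, because a Lipschitz curve can be approximated in action by $C^1$ curves with the same endpoints. Extend $\gamma$ as a $C^1$ curve to $[0,T]$, where $T>t$. For $\varepsilon,\eta>0$, put
\[\varphi(s,x)=\int_0^sL(r,\gamma,\dot\gamma)dr+\frac{|x-\gamma(s)|^2}{\varepsilon}+\frac{\eta}{T-s}.\]
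Then $\underline u-\varphi$ attains its maximum over $[0,T)\times\R^n$ at some $(s_\varepsilon,x_\varepsilon)$, and $x_\varepsilon-\gamma(s_\varepsilon)\to0$ as $\varepsilon\to0$. If $s_\varepsilon>0$, then the subsolution inequality and $H\ge p\cdot v-L$ give
\[\eta/T^2\le L(s_\varepsilon,x_\varepsilon,\dot\gamma(s_\varepsilon))-L(s_\varepsilon,\gamma(s_\varepsilon),\dot\gamma(s_\varepsilon)),\]
which is false for small $\varepsilon$. Thus $s_\varepsilon=0$, and
\[\underline u(t,\gamma(t))-J(\gamma|_{[0,t]})-\eta/(T-t)\le g(x_\varepsilon).\]
Let $\varepsilon\to0$ and then $\eta\to0$.

For the second claim, we may assume that $g$ is Lipschitz, by uniform approximation from below. Fix $T>0$, and define
\[H_k(t,x,p)=\max_{s\in[0,T],\,y\in\R^n}\{H(s,y,p)-k|t-s|-k|x-y|\}.\]
Then $H_k\downarrow H$ for $t\in[0,T]$. The Legendre transforms $L_k$ are $k$-Lipschitz in $t$ and in $x$, are convex and uniformly superlinear in $v$, and increase to $L$.

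Let $V_k$ be defined like $V$, with $L_k$ in place of $L$. Translating curves shows that $V_k$ is Lipschitz in $x$ with constant $M=\mathrm{Lip}(g)+kT$. Because $L_k(t,x,0)\le C$ and $L_k\ge M|v|-C$, it is also Lipschitz in $t$. Since $L_k\le L$, it satisfies (\ref{D1}), and so it is a subsolution for $H$. By Fact 2, $V_k\le\overline u$ for $t<T$.

Finally, choose curves $\gamma_k$ that attain $V_k(t,x)$ up to $1/k$. By Fact 1 for $L_1$, a subsequence converges to a curve $\gamma$ with $\gamma(t)=x$. For each $j$, Fact 1 and $L_j\le L_k$ for $k\ge j$ give
\[g(\gamma(0))+\int_0^tL_j(r,\gamma,\dot\gamma)dr\le\lim_kV_k(t,x)\le\overline u(t,x).\]
By monotone convergence, $V(t,x)\le\overline u(t,x)$. $\blacksquare$

\head{Lemma 2} Assume that $h$ and $\bar h$ are continuous. Then $U_\mu=\min\{W,V+\mu\}$ is a solution to (\ref{HJ}) for every $\mu\in[0,\infty]$. If, in addition, $H$ is $1$-periodic in $t$, then there are numbers $c_-\le c_+$, independent of $g$, such that $V+c_+t$ and $W+c_-t$ are bounded. The set of critical values is $[c_-,c_+]$.

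\head{Proof of Lemma 2} The functions $V$ and $W$ are continuous for $t>0$, because $\T^n$ is compact. They are also continuous at $t=0$, because for every $M>0$ there is $C_M$ such that, for $t\le1$,
\[\inf_y\{g(y)+M|x-y|\}-C_Mt\le V(t,x)\le W(t,x)\le g(x)+Ct.\]
Cutting and concatenating curves shows that $W$ satisfies (\ref{D1}) with equality and that $V$ satisfies (\ref{D2}) with equality. Hence both functions satisfy both inequalities. These inequalities are preserved by adding a constant and by taking the minimum of two functions. Thus $U_\mu$ is a solution.

Now let $H$ be $1$-periodic in $t$. Apply Fact 3 to
\[k_\mu(x,y)=\min\{\bar h(0,x,1,y),\,h(0,x,1,y)+\mu\},\]
and let $(g_\mu,c(\mu))$ be the resulting pair. The function $c(\mu)$ is continuous, and it is constant for large $\mu$. Put $c_+=c(0)$ and $c_-=c(\infty)$. The kernels $k_0$ and $k_\infty$ advance $V$ and $W$ by one period, and so $V+c_+t$ and $W+c_-t$ are bounded. In particular, $c_-\le c_+$. By Lemma 1, every critical value lies in $[c_-,c_+]$.

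Conversely, the function $U_\mu$ with initial datum $g_\mu$ satisfies $U_\mu(1,\cdot)=g_\mu-c(\mu)$. Extend its restriction to $[0,1]\times\T^n$ by the rule $u(t+1,x)=u(t,x)-c(\mu)$. The extension is continuous, and satisfies (\ref{D1}) and (\ref{D2}) for $s<t$ close to $t$. Hence $c(\mu)$ is a critical value, and these numbers fill $[c_-,c_+]$. $\blacksquare$

\section{Proofs of Theorems 1 and 2}
\subsection{Preparation}
Let the hypotheses of Theorem 1 hold. Replace $H$ by $H(t,x,p+p_0)-C/m-1$, where $C$ is the constant in Assumption A. This changes the action of a curve in $\R^n$ only by terms that depend on its endpoints. Also replace $\omega(E)$ by $C'\omega(C'E)$ with a large $C'$, which preserves $I(m,\omega)=\infty$. In proving $h=\bar h$, we may therefore assume that
\begin{equation}\label{NORM}
p\cdot H_p\ge mH,\qquad H(t,x,0)\le-1,\qquad|H_t|\le H^2\omega(H)\ \mbox{ where }H\ge1.
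\end{equation}
In particular, $L\ge1$. The first inequality says that $r^{-m}H(t,x,rp)$ is nondecreasing in $r>0$. Hence, for $r\ge1$,
\[L(t,x,r^{m-1}v)=\sup_p\{r^mp\cdot v-H(t,x,rp)\}\le r^mL(t,x,v),\]
that is,
\begin{equation}\label{DOUBLE}
L(t,x,\mu v)\le\mu^qL(t,x,v)\qquad\mbox{for }\mu\ge1.
\end{equation}

For $E\ge1$, define
\[s(E)=\int_E^\infty\frac{d\xi}{2\xi^2\omega(2\xi)}\le\frac1{2E\omega(2E)}.\]
If $|t-t'|\le s(E)$ and $1\le e\le E$, then
\begin{equation}\label{SHIFT}
H(t,x,p)\le e\quad\Longrightarrow\quad H(t',x,p)\le2e.
\end{equation}
Indeed, $|\partial_t(1/H)|\le\omega(2E)$ as long as $e\le H\le2e$. Thus $H$ needs a time of at least $1/(2e\omega(2E))\ge s(E)$ to pass from $e$ to $2e$.

\subsection{A Pointwise Estimate}
Fix $(t,x,v)$, and define
\[\ell=L(t,x,v),\qquad f(e)=\max\{p\cdot v\,|\,H(t,x,p)\le e\}\quad(e\ge0),\]
\[\Delta(E)=\min\{f(2E),8^q\ell\}-\min\{f(E/4),8^q\ell\}.\]
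The function $f$ is nonnegative and nondecreasing. Hence $0\le\Delta\le8^q\ell$, and telescoping gives
\begin{equation}\label{TELE}
\int_4^\infty\Delta(E)\frac{dE}E\le8^q\ell\log8.
\end{equation}

\head{Lemma 3} There is a constant $C$, depending only on $q$ and $\inf H$, such that
\[\beta L(t',x,v/\beta)\le C(\ell+\beta)+C\Delta(E)\Big(\frac{\ell}{\beta E}\Big)^{q-1}\]
whenever $E\ge4$, $|t'-t|\le s(E)$ and $\beta\ge1$.

\head{Proof of Lemma 3} For $\mu\ge1$, we have $\mu f(e)-e\le L(t,x,\mu v)$. By (\ref{DOUBLE}),
\begin{equation}\label{FB}
f(e)\le\mu^{q-1}\ell+e/\mu.
\end{equation}
For $e\ge\min_pH(t',x,p)$, let $F(e)=\max\{p\cdot v\,|\,H(t',x,p)\le e\}$. This function is concave and nondecreasing, and for every $\beta>0$,
\[\Lambda(\beta):=\beta L(t',x,v/\beta)=\sup_e\{F(e)-\beta e\}.\]
Applying (\ref{SHIFT}) in both directions, we obtain
\[F(e)\le f(2\max\{e,1\})\ \mbox{ for }e\le E,\qquad f(E/4)\le F(E/2).\]
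Let $\sigma$ be a supergradient of $F$ at $E$.

First, assume that $\sigma\le\beta$. Then the supremum that defines $\Lambda(\beta)$ can be restricted to $e\le E$. For such $e$, (\ref{FB}) with $\mu=2$ gives
\[F(e)-\beta e\le2^{q-1}\ell+\max\{e,1\}-\beta e\le2^{q-1}\ell+1+\beta|\inf H|,\]
which is the required bound.

Second, assume that $\sigma>\beta$. By concavity,
\[E/2\le\sigma E/2\le F(E)-F(E/2)\le f(2E)-f(E/4)\le f(2E).\]
Together with (\ref{FB}) for $\mu=8$, this yields $f(2E)\le8^{q-1}\ell+f(2E)/2$, and so $f(2E)\le8^q\ell$. The truncation in $\Delta(E)$ is therefore inactive, and
\[\sigma E\le2\Delta(E),\qquad\Lambda(\sigma)=F(E)-\sigma E\le8^q\ell.\]
By (\ref{DOUBLE}) at time $t'$,
\[\Lambda(\beta)\le\Big(\frac\sigma\beta\Big)^{q-1}\Lambda(\sigma)\le C\ell\Big(\frac{\Delta(E)}{\beta E}\Big)^{q-1}.\]
Since $q\ge2$, we have $\Delta(E)^{q-2}\le C\ell^{q-2}$, and the lemma follows. $\blacksquare$

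\subsection{Approximation by Lipschitz Curves}
\head{Lemma 4} Let $\gamma:[t_1,t_2]\to\R^n$ be absolutely continuous with finite action. Then there are Lipschitz curves $\gamma_N:[t_1,t_2]\to\R^n$ such that
\[\gamma_N(t_2)=\gamma(t_2),\qquad\gamma_N(t_1)\to\gamma(t_1),\qquad\limsup_{N\to\infty}J(\gamma_N)\le J(\gamma).\]

\head{Proof of Lemma 4} Let $\ell(t)$ and $\Delta_t$ be the quantities of subsection B.2 at $(t,\gamma(t),\dot\gamma(t))$. Then $\ell\ge1$ is integrable, and $|\dot\gamma|\le C\ell$ by superlinearity. For an integer $N\ge2$, define $E:[0,\infty)\to[N^2,\infty)$ by
\[\int_{N^2}^{E(\zeta)}\frac{d\xi}{\xi\,\omega(2\xi)^{1/m}}=N\zeta.\]
This is possible for all $\zeta\ge0$ precisely because $I(m,\omega)=\infty$. We have $E'=NE\,\omega(2E)^{1/m}$. For a parameter $z\in[0,1]$, put
\[E_z(t)=E\Big(z+\int_{t_1}^t\ell\Big),\qquad\tau_z(t)=t-s(E_z(t)).\]
The function $\tau_z$ is absolutely continuous, with derivative
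\begin{equation}\label{BETA}
\beta_z=1+\frac{N\ell}{2E_z\,\omega(2E_z)^{1/q}}.
\end{equation}
Because $E_z\ge N^2$,
\begin{equation}\label{SMALL}
0<t-\tau_z(t)\le N^{-2},\qquad1\le\beta_z\le1+\ell/N.
\end{equation}

For fixed $N$, the function $E_z$ is bounded. By (\ref{BETA}), $|\dot\gamma|/\beta_z$ is then bounded, and so $\gamma\circ\tau_z^{-1}$ is Lipschitz. Its action is $\int_{t_1}^{t_2}Q_z(t)dt$, where
\[Q_z=\beta_zL(\tau_z,\gamma,\dot\gamma/\beta_z).\]
From (\ref{BETA}), we also have $\ell/(\beta_zE_z)\le2\omega(2E_z)^{1/q}/N$. Since $(q-1)/q=1/m$, Lemma 3 gives
\[Q_z\le C_1\ell+R_z,\qquad R_z(t)=C_1N^{1-q}\Delta_t(E_z(t))\,\omega(2E_z(t))^{1/m},\]
with a constant $C_1\ge1$ that is independent of $N$ and $z$.

We now average over $z$. For fixed $t$, the change of variables $\xi=E_z(t)$ has $dz=d\xi/(N\xi\,\omega(2\xi)^{1/m})$. By (\ref{TELE}),
\[\int_0^1R_z(t)dz\le C_1N^{-q}\int_4^\infty\Delta_t(\xi)\frac{d\xi}\xi\le CN^{-q}\ell(t).\]
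By Fubini's theorem, there is $z_N\in[0,1]$ such that $\int R_{z_N}dt\le CN^{-q}J(\gamma)$. By (\ref{SMALL}) and the continuity of $L$, we have $Q_{z_N}\to\ell$ almost everywhere. Dominated convergence now yields
\[\int_{t_1}^{t_2}Q_{z_N}dt\le\int_{t_1}^{t_2}\min\{Q_{z_N},C_1\ell\}dt+\int_{t_1}^{t_2}R_{z_N}dt\to J(\gamma).\]

The curve $\gamma\circ\tau_{z_N}^{-1}$ starts before $t_1$ and ends before $t_2$, in each case by at most $N^{-2}$. Delete its part before $t_1$, which lowers the action, and extend it to $t_2$ by the constant $\gamma(t_2)$, which adds $O(N^{-2})$. For large $N$, this defines curves $\gamma_N$ with the stated properties. $\blacksquare$

\subsection{Proof of Theorem 1}
Let $\gamma:[t_1,t_2]\to\R^n$ have finite action. Choose an interior point $t_0$ at which $\gamma$ is differentiable, and a small $\eta>0$. Apply Lemma 4 on $[t_0+\eta,t_2]$. On $[t_1,t_0-\eta]$, apply it with time reversed, which is allowed because $H(-t,x,-p)$ also satisfies (\ref{NORM}). Join the two curves by a line segment on $[t_0-\eta,t_0+\eta]$. For large $N$, the slope of this segment is bounded independently of $\eta$. We thus obtain Lipschitz curves with the same endpoints as $\gamma$, whose actions are at most $J(\gamma)+C\eta+o(1)$ as $N\to\infty$. Since $\eta$ is arbitrary, $h=\bar h$.

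The function $h$ is lower semicontinuous, by Fact 1 applied to almost optimal curves extended by constants. The function $\bar h$ is upper semicontinuous: a Lipschitz curve, extended by constants, can be fitted to nearby endpoints by adding a small affine function, and its action then changes by a small amount. This proves 1).

Consequently $V=W$, and Lemma 1 gives $\underline u\le W=V\le\overline u$, which is 2). By Lemma 2, $V$ is a solution, and 3) follows from 2). Finally, $V=W$ forces $c_-=c_+$ in Lemma 2, which proves 4). $\blacksquare$

\subsection{Proof of Theorem 2}
By Theorem 1, (i) implies (ii)--(v). Assume that (i) fails, and let $H$ be the Hamiltonian of Proposition 1. By (\ref{H0}) and (\ref{PROP}),
\[H(t,x_1,p_1)+\sum_{i=2}^nH_0(p_i)\]
belongs to $\mathcal H$, with $p_0=(-P,0,\dots,0)$. Because $H_0(0)=0$, each solution for $H$ is a solution for this Hamiltonian when it is regarded as independent of $x_2,\dots,x_n$. Hence (ii), (iii) and (iv) fail. So does (v), because $h=\bar h$ would imply uniqueness by Lemma 1. $\blacksquare$

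\section*{References}
\begin{description}
\item{[1]} Alberti, G., Serra Cassano, F., 1994. Non-Occurrence of Gap for One-Dimensional Autonomous Functionals. In: Calculus of Variations, Homogenization and Continuum Mechanics. World Scientific, 1-17.

\item{[2]} Ball, J. M., Mizel, V. J., 1985. One-Dimensional Variational Problems Whose Minimizers Do Not Satisfy the Euler-Lagrange Equation. Arch. Ration. Mech. Anal. 90, 325-388.

\item{[3]} Barles, G., 1994. Solutions de Viscosit\'e des \'Equations de Hamilton-Jacobi. Springer.

\item{[4]} Barles, G., 2007. Some Homogenization Results for Non-Coercive Hamilton-Jacobi Equations. Calc. Var. Partial Differ. Equ. 30, 449-466.

\item{[5]} Borowski, M., Bousquet, P., Chlebicka, I., Lledos, B., Miasojedow, B., 2024. Discarding Lavrentiev's Gap in Non-Autonomous and Non-Convex Variational Problems. arXiv:2410.14995.

\item{[6]} Buttazzo, G., Giaquinta, M., Hildebrandt, S., 1998. One-Dimensional Variational Problems: An Introduction. Oxford University Press.

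\item{[7]} Cannarsa, P., Cardaliaguet, P., 2010. H\"older Estimates in Space-Time for Viscosity Solutions of Hamilton-Jacobi Equations. Commun. Pure Appl. Math. 63, 590-629.

\item{[8]} Chou, W., Duffin, R. J., 1987. An Additive Eigenvalue Problem of Physics Related to Linear Programming. Adv. Appl. Math. 8, 486-498.

\item{[9]} Contreras, G., Iturriaga, R., S\'anchez-Morgado, H., 2013. Weak Solutions of the Hamilton-Jacobi Equation for Time Periodic Lagrangians. arXiv:1307.0287.

\item{[10]} Crandall, M. G., Lions, P.-L., 1983. Viscosity Solutions of Hamilton-Jacobi Equations. Trans. Am. Math. Soc. 277, 1-42.

\item{[11]} Dal Maso, G., Frankowska, H., 2000. Uniqueness of Solutions to Hamilton-Jacobi Equations Arising in the Calculus of Variations. arXiv:math/0006015.

\item{[12]} Davie, A. M., 1988. Singular Minimisers in the Calculus of Variations in One Dimension. Arch. Ration. Mech. Anal. 101, 161-177.

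\item{[13]} Fathi, A., 2024. Viscosity Solutions of the Hamilton-Jacobi Equation on a Noncompact Manifold. In: Hamiltonian Systems: Dynamics, Analysis, Applications. Cambridge University Press.

\item{[14]} Galbraith, G. N., 2000. Extended Hamilton-Jacobi Characterization of Value Functions in Optimal Control. SIAM J. Control Optim. 39, 281-305.

\item{[15]} Gratwick, R., Sedipkov, A., Sychev, M., Tersenov, A., 2017. Pathological Solutions to the Euler-Lagrange Equation and Existence/Regularity of Minimizers in One-Dimensional Variational Problems. C. R. Math. 355, 359-362.

\item{[16]} Lions, P.-L., Papanicolaou, G., Varadhan, S. R. S., 1987. Homogenization of Hamilton-Jacobi Equations. Unpublished manuscript.

\item{[17]} Mani\`a, B., 1934. Sopra un Esempio di Lavrentieff. Boll. Unione Mat. Ital. 13, 147-153.

\item{[18]} Mariconda, C., 2022. Non-Occurrence of Gap for One-Dimensional Non Autonomous Functionals. arXiv:2201.06155.

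\item{[19]} Mather, J. N., 1991. Action Minimizing Invariant Measures for Positive Definite Lagrangian Systems. Math. Z. 207, 169-207.

\item{[20]} Misztela, A., 2018. On Nonuniqueness of Solutions of Hamilton-Jacobi-Bellman Equations. Appl. Math. Optim. 77, 599-611.

\item{[21]} Tran, H. V., Yu, Y., 2026. Pathological Viscosity Solutions of Hamilton-Jacobi Equations. arXiv:2610.05736.
\end{description}

\end{document}
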